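\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dn}{d^{\nabla}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\id}{id}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{On the Moebius deformable hypersurfaces\\ of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

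\begin{abstract}
Completing work of Li, Ma and Wang, Jimenez and Tojeiro classified the Euclidean
hypersurfaces of dimension $n\geq5$ that are not determined by their Moebius
metric. We study the case $n=3$. We classify the pairs of hypersurfaces with the
same Moebius metric and a common principal direction, a condition that is
automatic for $n\geq5$, and we show by explicit examples that without this
condition the theorem of Jimenez and Tojeiro fails. With no condition on the
principal directions, we prove that a family of non-congruent hypersurfaces of
$\R^4$ with the same Moebius metric has at most four parameters, and at most two
unless the metric is conformally flat. Both bounds are attained.
\end{abstract}

\section{Introduction}

Consider an umbilic-free hypersurface $f\colon M^n\to\R^{n+1}$ with induced
metric $g_f$, shape operator $A_f$ and mean curvature $H_f$. Its \emph{Moebius
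metric} and its \emph{Moebius shape operator} are
$$
g^*=\phi^2g_f\quad\mbox{and}\quad S=\phi^{-1}(A_f-H_fI),\quad\mbox{where}\quad
\phi^2=\frac{n}{n-1}\|A_f-H_fI\|^2 .
$$
By a theorem of Wang \cite{Wa}, for $n\geq3$ the pair $(g^*,\pm S)$ is a complete
invariant of $f$ under Moebius transformations. An immersion $\tilde f$ of $M^n$
is a \emph{Moebius deformation} of $f$ if it has the same Moebius metric as $f$
and there is no open subset on which the two are Moebius congruent. When such an
$\tilde f$ exists, $f$ is called \emph{Moebius deformable}. Throughout the
article, immersions are allowed to pass through the point at infinity.

The study of Moebius deformable hypersurfaces was started, for $n\geq4$, by Li, Ma
and Wang \cite{LMW}. They found hypersurfaces whose Moebius metric has constant
curvature, as well as the cylinders, cones and rotation hypersurfaces over Bonnet
surfaces. A further class was discovered by Jimenez and Tojeiro \cite{JT}. Their
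theorem concerns a Moebius deformable hypersurface of dimension $n\geq5$ that has
a principal curvature of constant multiplicity $n-2$ and is nowhere conformally
surface-like. It states that its central sphere congruence is given by a minimal
space-like surface in the de Sitter space $\Sf^{n+2}_{1,1}$, and that every simply
connected hypersurface with such a congruence has exactly a one-parameter family
of Moebius deformations. The infinitesimal problem was treated in \cite{JT2},
again for $n\geq5$.

The case $n=3$ is left open in these works, and it is of a different nature. For
$n\geq5$ the Gauss equation forces $f$ and $\tilde f$ to have $n-2$ principal
directions in common (see Theorem 6.1 in \cite{LMW} and Section 3.1 of
\cite{JT}). For $n=3$ that equation imposes no restriction at all on $S$, and it
is pointed out in the introduction of \cite{LMW} that their method gives no
rigidity result in this dimension.

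We need some terminology to state our results. Let $\Q^3_c$ be the space form of
curvature $c\in\R$, realized as a round sphere centered at the origin of $\R^4$ if
$c>0$ and as the upper half-space if $c<0$. Define a conformal local
diffeomorphism $\Theta_c\colon\Q_c^3\times\R\to\R^4$ by $\Theta_0=\id$ and
$$
\Theta_c(p,y)=\begin{cases}e^{\sqrt c\,y}\,p&\mbox{if }c>0,\\
\big(p_1,p_2,p_3\cos(\sqrt{-c}\,y),p_3\sin(\sqrt{-c}\,y)\big)&\mbox{if }c<0.
\end{cases}
$$
A hypersurface of $\R^4$ is \emph{conformally surface-like} if it is Moebius
congruent to an open part of $\Theta_c\circ(h\times\id)$ for some surface
$h\colon L^2\to\Q^3_c$.

The \emph{central sphere congruence} of $f\colon M^3\to\R^4$ assigns to each point
the tangent hypersphere that has the same mean curvature as $f$. It is a map into
the de Sitter space $\Sf^5_{1,1}$ of unit vectors of Lorentz space $\mathbb L^6$.
We say that it is \emph{determined by a minimal space-like surface} if it is
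locally the composition of a submersion onto a surface with a minimal space-like
immersion. In that case $S$ has rank two, and $J_\theta$ will denote the rotation
of angle $\theta$ about $\ker S$.

\begin{theorem}\label{thm:class}
Let $f,\tilde f\colon M^3\to\R^4$ be Moebius deformations of each other that have
a common principal direction at every point. Then each point of an open and dense
subset of $M^3$ has a neighborhood on which, up to Moebius transformations, one of
the following holds:
\begin{itemize}
\item[(i)] $f=\Theta_c\circ(h\times\id)$ and
$\tilde f=\Theta_{\tilde c}\circ(\tilde h\times\id)$, where
$h\colon L^2\to\Q_c^3$ and $\tilde h\colon L^2\to\Q^3_{\tilde c}$ are isometric
immersions of the same surface whose mean curvatures satisfy
\begin{equation}\label{bonnet}
4H^2+3c=4\tilde H^2+3\tilde c;
\end{equation}
\item[(ii)] the central sphere congruence of $f$ is determined by a minimal
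space-like surface in $\Sf^5_{1,1}$, and $\tilde S=SJ_\theta$ for a constant
$\theta$.
\end{itemize}
If $f$ is not conformally surface-like on any open subset, then its central sphere
congruence is determined by a minimal space-like surface on all of $M^3$.

Conversely, two umbilic-free hypersurfaces as in (i) are Moebius deformations of
each other, unless $c=\tilde c$ and $h$, $\tilde h$ are congruent on some open
subset. If $M^3$ is simply connected and the central sphere congruence of $f$ is
as in (ii), then for each $\theta\in(0,\pi)$ there is a Moebius deformation of $f$
with Moebius shape operator $SJ_\theta$.
\end{theorem}

It is natural to ask whether the assumption on the principal directions can be
removed, that is, whether the theorem in \cite{JT} holds as it stands for $n=3$.
The answer is negative. By a \emph{$k$-parameter Moebius bending} we mean a smooth
family of immersions $f_\tau\colon M^3\to\R^4$, with $\tau$ in an open subset of
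$\R^k$, any two members of which are Moebius deformations of each other. Let us
call a hypersurface \emph{exceptional} if its central sphere congruence is an
immersion and it is neither conformally flat nor conformally surface-like on any
open subset.

\begin{theorem}\label{thm:ex}
(a) On $M^3=(0,1)\times\R^2$ there is a two-parameter Moebius bending $f_{a,b}$,
$0<2a<b<1$, by exceptional hypersurfaces with three distinct principal curvatures
and Moebius metric
$$
g^*=\frac{3}{(1+t^2)^2}\left(dt^2+(1+t^2)dx^2+dy^2\right).
$$
No two members of the family have Moebius congruent open pieces, even after a
reparametrization.

(b) Let $r(t)$ be any positive smooth function such that the derivatives of $r$
and of $\ddot r/r$ do not vanish at $t_0$. Then, near $\{t=t_0\}$, the metric
$dt^2+r^2dx^2+dy^2$ is conformal to the Moebius metric of an exceptional Moebius
deformable hypersurface.
\end{theorem}

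Our last result applies to all umbilic-free hypersurfaces of $\R^4$. In
particular, it shows that the family in part (a) has the largest possible number
of parameters for a metric that is not conformally flat.

\begin{theorem}\label{thm:bound}
Every $k$-parameter Moebius bending of a hypersurface of $\R^4$ satisfies
$k\leq4$. If the Moebius metric is not conformally flat, then $k\leq2$. Both
bounds are attained.
\end{theorem}

\begin{remarks}
1) For $c=\tilde c$, the pairs in (i) are those built in \cite{LMW} from Bonnet
pairs. The case $c\neq\tilde c$ does not appear in the classification for
$n\geq5$. In Example \ref{ex:c} a cone is bent into a rotation hypersurface,
passing through a cylinder. The class (ii) is the three-dimensional version of
the one found in \cite{JT}.
\vspace{1ex}\\
2) The metric in Theorem \ref{thm:ex}(a) is the Moebius metric of the cylinder
over a catenoid. Unlike the deformations in \cite{JT}, the bending $f_{a,b}$
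changes the eigenvalues of $S$.
\vspace{1ex}\\
3) We do not classify the pairs without a common principal direction. Thus a
complete list of the Moebius deformable hypersurfaces of $\R^4$ is still missing.
\vspace{1ex}\\
4) The use of the splitting tensor in the proof of Theorem \ref{thm:class} follows
\cite{JT} and \cite{DFT}. The construction behind Theorem \ref{thm:ex} is a
conformal analogue of Bour's deformation of helicoidal surfaces \cite{Bo}. Part
(b) uses a reflection of the metric, in the spirit of \cite{Ro}. That isometries
of the Moebius metric may produce deformations was observed in \cite{LMW}.
\end{remarks}

\section{Preliminaries}

It will be convenient to write the structure equations with respect to an
arbitrary metric in the conformal class and an arbitrary congruence of tangent
spheres. We refer to Chapter 9 of \cite{DT} for the light-cone model.

Let $(M^3,g)$ be an oriented Riemannian manifold and let $f\colon M^3\to\R^4$ be
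an immersion with $g_f=\varphi^2g$. If $\Psi$ is the standard isometric embedding
of $\R^4$ into the light cone of $\mathbb L^6$, then $F=\varphi^{-1}\Psi\circ f$ is
an isometric immersion. A congruence of oriented spheres tangent to $f$ is the
same as a unit normal vector field $\xi$ of $F$ with $\<\xi,F\>=0$. Let $\zeta$ be
the null normal field with $\<\zeta,F\>=1$ and $\<\zeta,\xi\>=0$. The formulas
\begin{equation}\label{data}
\begin{split}
\alpha^F(X,Y)&=\<BX,Y\>\xi-\<\psi X,Y\>F-\<X,Y\>\zeta,\\
\xi_*X&=-F_*BX-\omega(X)F
\end{split}
\end{equation}
define symmetric endomorphisms $B$, $\psi$ and a one-form $\omega$, which we call
the \emph{data} of $f$ with respect to $g$ and $\xi$. One has
$B=\varphi(A_f-\lambda I)$, where $\lambda$ is the curvature of the spheres. Hence
$\tr B$ can be prescribed by the choice of $\xi$. If $B_0$ is the traceless part
of $B$, then
\begin{equation}\label{moeb}
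g^*=\rho^2g\quad\mbox{and}\quad S=\rho^{-1}B_0,\quad\mbox{where}\quad
\rho^2=\tfrac32\|B_0\|^2 .
\end{equation}
In particular, $\tr S=0$ and $\|S\|^2=2/3$. For $g=g^*$ and the central sphere
congruence we have $B=S$.

Write $\dn E(X,Y)=(\nabla_XE)Y-(\nabla_YE)X$. Let $G$ be the symmetric
endomorphism such that $\<GZ,Z\>$ is the sectional curvature of $Z^\perp$ for
every unit vector $Z$, and let $\adj B$ be the adjugate of $B$. The Gauss, Codazzi
and Ricci equations of $F$ are
\begin{align}
G&=\adj B+(\tr\psi)I-\psi,\label{G}\\
\dn B(X,Y)&=\omega(X)Y-\omega(Y)X,\label{C1}\\
\dn\psi(X,Y)&=\omega(Y)BX-\omega(X)BY,\label{C2}\\
d\omega(X,Y)&=\<\psi X,BY\>-\<\psi Y,BX\>.\label{R}
\end{align}
The last equation follows from the first two. Indeed, differentiating \eqref{C1}
shows that the cyclic sums of $d\omega(X,Y)Z$ and of $R(X,Y)BZ$ agree, and
\eqref{G} is equivalent to $R(X,Y)=BX\wedge BY+\psi X\wedge Y+X\wedge\psi Y$. Here
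$(X\wedge Y)Z=\<Y,Z\>X-\<X,Z\>Y$. The fundamental theorem (see \cite{Wa} and
Chapter 9 of \cite{DT}) therefore reads as follows.

\begin{proposition}\label{fund}
If $M^3$ is simply connected, every solution $(B,\psi,\omega)$ of \eqref{G},
\eqref{C1} and \eqref{C2} is the data of a conformal immersion of $(M^3,g)$. Two
connected umbilic-free hypersurfaces are Moebius congruent exactly when their
Moebius metrics agree and $\tilde S=\pm S$.
\end{proposition}

The immersion is obtained by integrating a linear system for the moving frame, so
it depends smoothly on any parameters in the data.

The Schouten tensor $P$ and the Cotton--York tensor $W$ of $g$ are defined by
$G=(\tr P)I-P$ and $\dn P(X,Y)=W(X\times Y)$. The endomorphism $W$ is symmetric
and traceless, it is multiplied by $\rho^{-3}$ when $g$ is replaced by $\rho^2g$,
and it vanishes identically if and only if $g$ is conformally flat.

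If $Ee_i=\epsilon_ie_i$ for an orthonormal frame $e_1,e_2,e_3$, then for $i\neq j$
\begin{equation}\label{diag}
\<\dn E(e_j,e_i),e_i\>=e_j(\epsilon_i)+(\epsilon_i-\epsilon_j)\Gamma_{ij},
\quad\mbox{where}\quad\Gamma_{ij}=\<\nabla_{e_i}e_j,e_i\>.
\end{equation}
If $g=\sum h_i^2du_i^2$ and $e_i=\partial_i/h_i$, then
$\Gamma_{ij}=e_j(\log h_i)$.

The next elementary fact will be used twice. From now on, for an angle $\theta$
we write $\theta_i=\theta+2\pi i/3$, $1\leq i\leq3$.

\begin{lemma}\label{web}
Let $n_1,n_2,n_3$ be meromorphic functions on $\CC$ such that, at some point,
$n_1$ has a simple pole while $n_2$ and $n_3$ are holomorphic. Let $\theta$ be a
smooth real function of $(u_1,u_2,u_3)$, or a complex formal power series, whose
values, or whose constant term, avoid the poles of the $n_i$. If
$$
\partial_j\partial_l\theta=-n_i(\theta)\,\partial_j\theta\,\partial_l\theta
\quad\mbox{whenever }\{i,j,l\}=\{1,2,3\},
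$$
then $\partial_1\theta\,\partial_2\theta\,\partial_3\theta=0$.
\end{lemma}

\begin{proof}
Differentiation gives
$\partial_1\partial_2\partial_3\theta=(-n_i'+n_in_j+n_in_l)\,
\partial_1\theta\,\partial_2\theta\,\partial_3\theta$. Comparing $i=1$ with $i=2$,
we get
$$
(n_1'-n_2'+n_2n_3-n_1n_3)(\theta)\,
\partial_1\theta\,\partial_2\theta\,\partial_3\theta=0 .
$$
The function in parentheses has a double pole, so its zeros are isolated. Hence
its composition with a non-constant $\theta$ cannot vanish identically.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}

In the first subsection we characterize the two classes in the statement by means
of the splitting tensor. In the second we show that there are no others.

\subsection{Hypersurfaces with a distinguished principal direction}

Let $T$ be a unit vector field of principal directions of $f$, and choose $\xi$ so
that $BT=0$. In this section $X$ and $Y$ are sections of $T^\perp$, and $\nabla^h$
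is the connection induced on $T^\perp$. We denote by $J$ the rotation of angle
$\pi/2$ of $T^\perp$, and set
$$
A=B|_{T^\perp},\quad CX=-\nabla_XT,\quad\kappa=\nabla_TT,\quad\gamma=\omega(T).
$$
Evaluating \eqref{C1} on $(T,X)$ and on $(X,JX)$, with $X$ of unit length, we see
that it is equivalent to
\begin{gather}
\nabla^h_TA=AC+\gamma I,\qquad\omega(X)=\<A\kappa,X\>,\label{c1}\\
(\nabla^h_XA)JX-(\nabla^h_{JX}A)X=JA\kappa.\label{c2}
\end{gather}
The remaining component of \eqref{C1} says that $AC$ is symmetric, and this is
implied by \eqref{c1}. Since $\adj B=(\det A)\,T\otimes T$, Eq.\ \eqref{G} becomes
\begin{equation}\label{g1}
(\tr\psi)I-\psi=G-(\det A)\,T\otimes T .
\end{equation}
Moreover, the factor in \eqref{moeb} is
\begin{equation}\label{rho}
\rho^2=(\tr A)^2-3\det A .
\end{equation}
We will use the following fact about endomorphisms of a Euclidean plane: if
$V\neq0$ and both $V$ and $VC$ are symmetric and traceless, then
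$C\in\spa\{I,J\}$.

\begin{proposition}\label{assoc}
Assume that the central sphere congruence $\xi$ of an umbilic-free hypersurface
$f\colon M^3\to\R^4$ has rank two. Then it is determined by a minimal space-like
surface. If $M^3$ is simply connected and $\theta\in C^\infty(M)$, then
$SJ_\theta$ is the Moebius shape operator of an immersion with the same Moebius
metric as $f$ if and only if $\theta$ is constant.
\end{proposition}

\begin{proof}
Take $g=g^*$ and let $T$ span $\ker\xi_*$. By \eqref{data} we have $ST=0$ and
$\gamma=0$. Thus $\tr A=0$ and $A^2=I/3$. Locally $\xi=s\circ\pi$, where $\pi$ is
the projection onto the space $L^2$ of integral curves of $T$. Since
$\<\xi_*X,\xi_*Y\>=\<X,Y\>/3$, the surface $s$ is space-like and $\pi$ is a
Riemannian submersion for the metric $g/3$. Let $e_1,e_2$ be an orthonormal frame
of $T^\perp$. From \eqref{C1} and $\tr A=0$ we get
$\sum_a(\nabla_{e_a}S)e_a=-\sum_a\omega(e_a)e_a$. Therefore \eqref{data} gives
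$$
\tfrac13(\Delta s)\circ\pi=\sum_a\hess\xi(e_a,e_a)=-\tfrac23\,\xi+uF
$$
for some function $u$. It follows that $uF$ is constant along $T$, that is,
$T(u)F+uF_*T=0$. Hence $u=0$ and $\Delta s=-2s$, which means that $s$ is minimal.

By \eqref{c1}, the endomorphism $AC$ is symmetric and traceless, so $C$ commutes
with $J$. Thus the symmetric traceless tensor $\tilde A=AJ_\theta=J_{-\theta}A$
satisfies
\begin{gather*}
\nabla^h_T\tilde A=\tilde AC+T(\theta)\tilde AJ,\\
(\nabla^h_X\tilde A)JX-(\nabla^h_{JX}\tilde A)X
=J\tilde A\kappa-J\tilde A\big(d\theta(X)JX-d\theta(JX)X\big).
\end{gather*}
Since $\tilde AJ$ is traceless and invertible, \eqref{c1} and \eqref{c2} can hold
for $\tilde A$ only if $d\theta=0$. If $\theta$ is constant, they do hold, with
$\tilde\omega=\omega\circ J_\theta$. Replacing $(S,\omega)$ by
$(SJ_\theta,\omega\circ J_\theta)$ changes neither \eqref{g1} nor the right-hand
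side of \eqref{C2}, because $S$ and $\omega$ vanish on $T$ and $J_\theta$
preserves the area form of $T^\perp$. So Proposition \ref{fund} applies to
$(SJ_\theta,\psi,\omega\circ J_\theta)$.
\end{proof}

Now let $f$ and $\tilde f$ have the same Moebius metric $g$ and a common principal
direction $T$, say $ST=\mu T$ and $\tilde ST=\tilde\mu T$. Objects associated with
$\tilde f$ carry a tilde. Assume that $\tilde S\neq\pm S$ at every point. Since
$S$ and $\tilde S$ have the same norm, they are then linearly independent, and
hence so are $A$ and $\tilde A$.

The following is a version for pairs of the characterization of conformally
surface-like hypersurfaces in \cite{DFT}.

\begin{proposition}\label{prod}
If $C=0$ and $\gamma=\tilde\gamma=0$, then $f$ and $\tilde f$ are locally as in
part (i) of Theorem \ref{thm:class}.
\end{proposition}

\begin{proof}
The distribution $T^\perp$ is integrable and $T$ is parallel along its leaves.
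Hence $R(X,Y)T=0$, so $T$ is an eigenvector of $G$ and, by \eqref{g1}, also of
$\psi$. Then \eqref{R} and \eqref{c1} give
$$
0=d\omega(T,X)=\<A\nabla^h_T\kappa,X\>.
$$
The same holds for $\tilde A$. Two linearly independent symmetric endomorphisms of
a plane have no common kernel, so $\nabla_T^h\kappa=0$. Therefore
$d\kappa^\flat(T,X)=0$. Differentiating $dT^\flat=T^\flat\wedge\kappa^\flat$ we
also get $d\kappa^\flat(X,Y)=0$. Thus $\kappa=\grad u$ locally, and $e^{-u}T$ is
parallel for the metric $e^{2u}g$. This metric is therefore locally a product
$g_L+dy^2$ on $L^2\times\R$.

Consider the data of $f$ with respect to $g_L+dy^2$ and the same $\xi$. Since
$\xi_*T=0$, we still have $BT=0$ and $\gamma=0$, and now also $C=0$ and
$\kappa=0$. By \eqref{c1} and \eqref{c2}, the form $\omega$ vanishes and $A$ is a
Codazzi tensor on $L^2$ that does not depend on $y$. If $K$ is the curvature of
$L^2$, then \eqref{g1} gives
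$$
\psi=c\left(\tfrac12I-\partial_y\otimes\partial_y\right),\qquad c=K-\det A,
$$
and \eqref{C2} shows that $c$ is constant. So $A$ is locally the shape operator of
an isometric immersion $h\colon L^2\to\Q_c^3$. The hypersurfaces $f$ and
$\Theta_c\circ(h\times\id)$ have the same tensor $B_0$ with respect to
$g_L+dy^2$, hence they are Moebius congruent. By \eqref{rho}, their Moebius metric
is
\begin{equation}\label{prodmetric}
(4H^2+3c-3K)(g_L+dy^2).
\end{equation}
The same argument applies to $\tilde f$, with the same product metric, and
\eqref{bonnet} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

We keep the notation and assumptions introduced before Proposition \ref{prod}. We
have $\tr A=-3\mu$, and $\det A=3\mu^2-1/3$ by \eqref{rho}. Subtracting the
equations \eqref{g1} for $f$ and $\tilde f$ gives
$$
\psi-\tilde\psi=D\left(T\otimes T-\tfrac12I\right),\quad\mbox{where}\quad
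D=3(\mu^2-\tilde\mu^2).
$$
Now subtract the equations \eqref{C2} and evaluate on $(T,X)$. The components in
$T^\perp$ and along $T$ are, respectively,
\begin{gather}
DC-\tfrac12T(D)I=\tilde\gamma\tilde A-\gamma A,\label{key1}\\
X(D)=2D\<\kappa,X\>.\label{key2}
\end{gather}
We also observe that
\begin{equation}\label{alpha}
\gamma=0\ \mbox{ and }\ C=\alpha I+\beta J\quad\mbox{imply}\quad
\alpha=0\ \mbox{ and }\ \beta\mu=0 .
\end{equation}
In fact, \eqref{c1} yields $T(\tr A)=\alpha\tr A$ and $T(\det A)=2\alpha\det A$.
Thus $\alpha=0$, because $(\tr A)^2-3\det A=1$. Moreover, $AC$ is symmetric and
$AJ-(AJ)^t=(\tr A)J$, so that $\beta\tr A=0$.

Let $f$ and $\tilde f$ be as in the theorem. By Proposition \ref{fund}, the set
where $\tilde S\neq\pm S$ is open and dense. Where $[S,\tilde S]\neq0$, the common
principal direction is the kernel of this skew-symmetric tensor, hence it is
smooth. On an open set where $S$ and $\tilde S$ commute and are independent, they
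span all traceless diagonal matrices in a common eigenbasis. Near any point, some
constant linear combination of them then has simple eigenvalues, so there is a
smooth common principal frame. Consequently, it suffices to consider the following
three cases.
\vspace{1ex}

\noindent\emph{Case 1: $D$ vanishes identically for some common principal
direction $T$.} Restricting to an open and dense subset, and changing the sign of
$\tilde S$ if necessary, we may assume that $\mu=\tilde\mu$. Since $A$ and
$\tilde A$ are independent, \eqref{key1} gives $\gamma=\tilde\gamma=0$. The tensor
$V=A-\tilde A$ is nonzero, symmetric and traceless, and $VC=\nabla^h_TV$ by
\eqref{c1}. Hence $C\in\spa\{I,J\}$, and \eqref{alpha} shows that $C=\beta J$ with
$\beta\mu=0$. On an open set where $\beta=0$, Proposition \ref{prod} applies.
Where $\beta\neq0$ we have $\mu=\tilde\mu=0$. Then $\xi$ is the central sphere
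congruence, $\xi_*T=0$, and locally $\tilde S=SJ_\theta$ for some function
$\theta$. Proposition \ref{assoc} shows that (ii) holds.
\vspace{1ex}

\noindent\emph{Case 2: $D\neq0$ and $[A,\tilde A]\neq0$.} By \eqref{key1}, the
tensor $C$ is symmetric. Since $AC$ and $\tilde AC$ are symmetric, $C$ commutes
with $A$ and $\tilde A$. As these do not commute with each other, $C$ is a
multiple of $I$. For the same reason $I$, $A$ and $\tilde A$ are independent, so
\eqref{key1} gives $\gamma=\tilde\gamma=0$. Then $C=0$ by \eqref{alpha}, and
Proposition \ref{prod} applies.
\vspace{1ex}

\noindent\emph{Case 3: $Se_i=b_ie_i$ and $\tilde Se_i=\tilde b_ie_i$ for an
orthonormal frame, and none of the functions $D_i=3(b_i^2-\tilde b_i^2)$
vanishes.} For $T=e_i$, the symmetry of $C$ and \eqref{key2} say that the form
$|D_i|^{1/2}e_i^\flat$ is closed. Hence there are local coordinates in which
$g=\sum h_i^2du_i^2$, with $h_i=|D_i|^{-1/2}$ and $e_i=\partial_i/h_i$. The tensors
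$S\pm\tilde S$ are nonzero, traceless and mutually orthogonal, so we can write
$$
b_i+\tilde b_i=p\cos\theta_i,\qquad b_i-\tilde b_i=q\sin\theta_i,
$$
where $p^2+q^2=16/9$. Then $D_i=\frac32pq\sin2\theta_i$, and
$$
d\log h_i=-\tfrac12\,d\log|pq|-\cot2\theta_i\,d\theta .
$$
Let $(i,j,l)$ be a cyclic permutation of $(1,2,3)$. Eq.\ \eqref{C1} is linear, so
by \eqref{diag} the eigenvalues $\epsilon_i$ of either of $S\pm\tilde S$ satisfy
$$
\partial_l(\epsilon_i-\epsilon_j)=(\epsilon_l-\epsilon_i)\,\partial_l\log h_i
+(\epsilon_j-\epsilon_l)\,\partial_l\log h_j .
$$
The difference $\epsilon_i-\epsilon_j$ equals $\sqrt3\,q\cos\theta_l$ for
$S-\tilde S$ and $-\sqrt3\,p\sin\theta_l$ for $S+\tilde S$. In terms of
$v=\frac12\log|q/p|$, the two equations become
\begin{align*}
\cos\theta_l\,\partial_lv&=(\sin\theta_l-\cos\theta_j\cot2\theta_i
-\cos\theta_i\cot2\theta_j)\,\partial_l\theta,\\
\sin\theta_l\,\partial_lv&=(\cos\theta_l+\sin\theta_j\cot2\theta_i
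+\sin\theta_i\cot2\theta_j)\,\partial_l\theta .
\end{align*}
Multiply them by $\cos\theta_l$ and $\sin\theta_l$, respectively, and add. Using
that $\theta_j+\theta_l\equiv2\theta_i$ modulo $2\pi$ and that
$\sum_i\sin2\theta_i=0$, we obtain
\begin{equation}\label{dv}
\partial_lv=-(\csc2\theta_i+\csc2\theta_j)\,\partial_l\theta .
\end{equation}
The equality $\partial_j\partial_lv=\partial_l\partial_jv$ now reads
$$
M_i\,\partial_j\partial_l\theta+M_i'\,\partial_j\theta\,\partial_l\theta=0,
\quad\mbox{where}\quad M_i=\csc2\theta_j-\csc2\theta_l .
$$
At $\theta_1=\pi/4$ the non-constant function $M_1$ vanishes, whereas $M_2=-3$ and
$M_3=3$. If $\partial_1\theta\,\partial_2\theta\,\partial_3\theta$ were nonzero on
an open set, we could shrink that set so that $\theta$ avoids the zeros of the
$M_i$, and this would contradict Lemma \ref{web} for $n_i=M_i'/M_i$.

Hence, locally on an open and dense subset, $\partial_l\theta=0$ for some $l$. By
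\eqref{dv} and the constancy of $p^2+q^2$, the functions $p$ and $q$ do not depend
on $u_l$, and so neither do $h_i$, $b_i$ and $\tilde b_i$. For $T=e_l$ this gives
$C=0$ and $\nabla_T^hA=\nabla_T^h\tilde A=0$. Then $\gamma=\tilde\gamma=0$ by
\eqref{c1}, and Proposition \ref{prod} applies once more.
\vspace{1ex}

This proves the first assertion. By \eqref{data}, the central sphere congruence
always has rank at least two. If $f$ is nowhere conformally surface-like, the rank
is two on a dense subset, hence everywhere, and Proposition \ref{assoc} gives the
second assertion.

As for the converse, hypersurfaces as in (i) have the same Moebius metric by
\eqref{prodmetric}. They are Moebius congruent on a connected open set only if the
shape operators of $h$ and $\tilde h$ agree there up to sign. In that case
$c=\tilde c$ by the Gauss equation, and $h$ and $\tilde h$ are locally congruent.
The last assertion follows from Propositions \ref{fund} and \ref{assoc}.\qed

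\section{Proof of Theorem \ref{thm:ex}}

Consider the metric $g=dt^2+r(t)^2dx^2+dy^2$ and the orthonormal frame
$e_1=\partial_t$, $e_2=\partial_x/r$, $e_3=\partial_y$. Assume that $\dot r\neq0$,
set $s=r^2$ and denote $d/ds$ by a prime. The curvature of $dt^2+r^2dx^2$ is
$K=-\ddot r/r=-(\dot r^2)'$.

\begin{proposition}\label{bour}
Let a function $\eta(s)$ and constants $p,q,c,c_1$ satisfy
\begin{equation}\label{ode}
\dot r^2=c_1-cs-q^2s^2-\frac{\eta^2+p^2}{s}.
\end{equation}
Then $g$ admits a conformal immersion into $\R^4$ with
$$
B=\begin{pmatrix}2\eta'-\eta/s&p/s&qr\\ p/s&\eta/s&0\\ qr&0&0\end{pmatrix},
$$
and its Moebius metric is
\begin{equation}\label{factor}
g^*=(4\eta'^2+3c+9q^2s-3K)\,g .
\end{equation}
If $pq\dot K$ vanishes nowhere, then the immersion is neither conformally flat nor
conformally surface-like on any open subset.
\end{proposition}

\begin{proof}
Set $\omega=-q\dot r\,dy$ and
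$$
\psi=\begin{pmatrix}\frac12(3q^2s+c)&0&-q\eta/r\\
0&\frac12(q^2s+c)&pq/r\\
-q\eta/r&pq/r&-\frac12(q^2s+c)\end{pmatrix}.
$$
We have $G=K\,e_3\otimes e_3$ and $B_{11}B_{22}=(\eta^2/s)'$. All entries of
\eqref{G} hold identically, except for the entry $(3,3)$. This one is
\begin{equation}\label{K}
K=(\eta^2/s)'-p^2/s^2+2q^2s+c,
\end{equation}
which is the derivative of \eqref{ode}.

The only nonzero covariant derivatives of the frame are
$\nabla_{e_2}e_1=(\dot r/r)e_2$ and $\nabla_{e_2}e_2=-(\dot r/r)e_1$. Hence, for a
symmetric tensor $E$ whose entries depend only on $s$,
\begin{align*}
\dn E(e_1,e_2)&=(\dot r/r)\,(2sE_{12}'+2E_{12},\ 2sE_{22}'+E_{22}-E_{11},\
2sE_{23}'+E_{23}),\\
\dn E(e_1,e_3)&=(\dot r/r)\,(2sE_{13}',\ 2sE_{23}',\ 2sE_{33}'),\\
\dn E(e_2,e_3)&=(\dot r/r)\,(-E_{23},\ E_{13},\ 0).
\end{align*}
It follows that $\dn B$ and $\dn\psi$ vanish on $(e_1,e_2)$, and that
$$
\dn B(e_i,e_3)=q\dot r\,e_i,\qquad\dn\psi(e_i,e_3)=-q\dot r\,Be_i,\qquad i=1,2 .
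$$
These are \eqref{C1} and \eqref{C2}, so the immersion exists by Proposition
\ref{fund}. Formula \eqref{factor} follows from \eqref{K} and
$$
\tfrac32\|B_0\|^2=(B_{11}+B_{22})^2-3B_{11}B_{22}+3p^2/s^2+3q^2s .
$$

For any product metric $g_L+dy^2$, with $L^2$ of curvature $K$, one has
$P=K(\frac12I-\partial_y\otimes\partial_y)$, and hence
\begin{equation}\label{cotton}
W=\tfrac12(Z\otimes\partial_y+\partial_y\otimes Z),\qquad Z=J\grad K .
\end{equation}
Thus $g$ is not conformally flat where $\dot K\neq0$. For a conformally
surface-like hypersurface, the line factor of its product metric is a principal
direction, so \eqref{cotton} gives $\tr(WB_0^2)=0$. This equation is conformally
invariant. In our case, however, $\tr(WB_0^2)=\dot K\,pq/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
(a) Take $s=r^2=1+t^2$, so that $\dot r^2=1-1/s$ and $K=-1/s^2$. For $0<2a<b<1$
let $\sigma=\sqrt{b-as}$ and
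$$
\eta=\sigma^3,\quad p=\sqrt{1-b^3},\quad q=a^{3/2},\quad c=-3a^2b,\quad
c_1=1-3ab^2 .
$$
Expanding $\eta^2=(b-as)^3$ shows that \eqref{ode} holds. Let $f_{a,b}$ be the
resulting immersion. Since
$$
4\eta'^2+3c+9q^2s=9a^2(b-as)-9a^2b+9a^3s=0,
$$
its Moebius metric is $3s^{-2}g$ for all $(a,b)$. Furthermore,
$$
B_0=\begin{pmatrix}-\sigma(a+b/s)&p/s&qr\\ p/s&\sigma b/s&0\\
qr&0&\sigma a\end{pmatrix},
$$
whence
$$
\det B_0=-\frac{a\sigma}{s^2}\left(b(b^2-a^2s^2)+1-b^3+a^2bs^2\right)
=-\frac{a\sigma}{s^2}.
$$
Thus $S$ is invertible, and the central sphere congruence is an immersion by
\eqref{data}. As $\dot K=4t/s^3\neq0$, the hypersurface is exceptional. The
characteristic polynomial of $\sqrt3S=sB_0$ is $\lambda^3-\lambda+as\sigma$. Its
roots are distinct, because
$$
(as\sigma)^2=(as)^2(b-as)\leq4b^3/27<4/27 .
$$

Suppose that $f_{a,b}$ is Moebius congruent to $f_{\bar a,\bar b}\circ\iota$ for a
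diffeomorphism $\iota$ between open subsets of $M^3$. Then $\iota$ is an isometry
of $g^*$. By \eqref{cotton}, the norm of the Cotton--York tensor of $g^*$ is a
nonzero constant multiple of $s^3\dot K=4t$, so $\iota$ preserves $t$. Comparing
the values of $(\det S)^2$ we get $a^2(b-as)=\bar a^2(\bar b-\bar as)$ on an
interval. Hence $(a,b)=(\bar a,\bar b)$.

(b) Fix nonzero $p$ and $q$, and define $\eta>0$ near $s_0=r(t_0)^2$ by
\eqref{ode}. A suitable choice of $c$ and $c_1$ gives $\eta(s_0)=1$ and any
prescribed value of $\eta'(s_0)$. The determinant of $B_0$ at $s_0$ is a
polynomial of degree three in $\eta'(s_0)$, so we can arrange that it is nonzero.
The immersion given by Proposition \ref{bour} is then exceptional near
$\{t=t_0\}$. Replacing $q$ by $-q$ preserves \eqref{ode} and \eqref{factor}. Since
$pq\neq0$, the new tensor $B_0$ is nowhere equal to the old one up to sign, so we
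obtain a Moebius deformation.
\end{proof}

\begin{example}\label{ex:c}
Let $\dot r^2=3-s^2-1/s$ near $s=1$. For small $b\in\R$, Eq.\ \eqref{ode} is
satisfied by
$$
\eta=(s+b)^{3/2},\quad p=\sqrt{1-b^3},\quad q=0,\quad c=-3b,\quad c_1=3+3b^2 .
$$
The Moebius metric $(9s-3K)g$ does not depend on $b$. Here $Be_3=0$, $\omega=0$
and $K-\det A=c$. So these hypersurfaces are as in part (i) of Theorem
\ref{thm:class}, over surfaces in $\Q^3_{-3b}$. They are cones for $b<0$, a
cylinder for $b=0$ and rotation hypersurfaces for $b>0$.
\end{example}

\section{Proof of Theorem \ref{thm:bound}}

We first show that, once the Moebius metric is given, $S$ satisfies a total
differential system with algebraic right-hand side. We then bound the dimension of
the variety of initial values by examining its complex points at infinity.
Throughout this section $g$ is the Moebius metric.

\subsection{The equations in a principal frame}

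Suppose that $S$ has distinct eigenvalues $b_i$, and let $e_1,e_2,e_3$ be a
positive orthonormal frame of eigenvectors. The $b_i$ are the roots of
$\lambda^3-\lambda/3-\delta$, where $\delta=\det S$. For a cyclic permutation
$(i,j,l)$ set
$$
\Pi_i=(b_i-b_j)(b_i-b_l)=3b_i^2-\tfrac13,\qquad\nu_i=\<\nabla_{e_i}e_j,e_l\>.
$$
Notice that $1-\Pi_i=(b_j-b_l)^2\neq0$.

\begin{lemma}\label{frame}
For all $i\neq j$,
\begin{equation}\label{conn0}
\Pi_i\Gamma_{ij}+\tfrac12e_j(\Pi_i)=-\<W(e_j\times e_i),e_i\>,\qquad
(1-\Pi_i)\nu_i=\<We_i,e_i\>.
\end{equation}
Moreover,
\begin{equation}\label{orth}
\tr(WS)=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $B=S$, Eq.\ \eqref{G} is equivalent to $\psi=P+S^2-\frac16I$. By \eqref{diag},
Eqs.\ \eqref{C1} and \eqref{C2} give
\begin{gather*}
e_j(b_i)+(b_i-b_j)\Gamma_{ij}=\omega(e_j),\\
\<W(e_j\times e_i),e_i\>+e_j(b_i^2)+(b_i^2-b_j^2)\Gamma_{ij}=-b_i\,\omega(e_j).
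\end{gather*}
Eliminating $\omega(e_j)$ yields the first formula. Now let $(i,j,l)$ be cyclic.
By \eqref{C1}, the function $u=\<(\nabla_{e_i}S)e_j,e_l\>=(b_j-b_l)\nu_i$ does not
depend on $i$. Hence
$$
\<\dn(S^2)(e_j,e_l),e_i\>=(b_l+b_i)u-(b_j+b_i)u,
$$
and \eqref{C2} gives $\<We_i,e_i\>=(b_j-b_l)u$. This implies both remaining
formulas.
\end{proof}

For $W=0$, Eq.\ \eqref{conn0} says that the forms $\sqrt{\Pi_i}\,e_i^\flat$ are
closed, a classical property of conformally flat hypersurfaces (see \cite{Ca} and
\cite{HJ}).

Assume in addition that $\delta\neq0$, and define
$$
\vartheta=\frac{d\delta}{3\delta},\quad\vartheta_j=\vartheta(e_j),\quad
z_i=\frac1{\Pi_i},\quad
m_i=\Big(1+\frac{z_i}3\Big)\Big(1-\frac{2z_i}3\Big).
$$
Then $m_i=9\delta b_iz_i^2\neq0$. From $\Pi_i\,db_i=d\delta$ and \eqref{conn0} we
obtain
\begin{equation}\label{conn}
\begin{gathered}
db_i=b_i\big(1-\tfrac23z_i\big)\vartheta,\qquad dz_i=-2z_im_i\vartheta,\\
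\Gamma_{ij}=-m_i\vartheta_j-z_i\<W(e_j\times e_i),e_i\>,\qquad
\nu_i=\frac{z_i}{z_i-1}\<We_i,e_i\>.
\end{gathered}
\end{equation}

\begin{lemma}\label{system}
In local coordinates $x=(x_1,x_2,x_3)$, write $e_i=\sum_ae_i^a\partial_a$. The
first partial derivatives of $e_i^a$, $z_i$ and $\vartheta_i$ are polynomials in
$$
e_j^b,\quad z_j,\quad m_j^{-1},\quad(z_j-1)^{-1},\quad\vartheta_j,
$$
whose coefficients are smooth functions of $x$ that depend only on $g$. Their
degree in $(\vartheta_1,\vartheta_2,\vartheta_3)$ is at most one for the
derivatives of $e_i^a$ and $z_i$, and at most two for those of $\vartheta_i$.
\end{lemma}

\begin{proof}
For $e_i^a$ and $z_i$ this is contained in \eqref{conn}, because the $\Gamma_{ij}$
and $\nu_i$ determine all connection coefficients of the frame. Computing the
curvature tensor from these coefficients we find, for distinct $i,j,l$,
\begin{align*}
\<R(e_i,e_j)e_l,e_i\>&=m_i\,e_j(\vartheta_l)+\cdots,\\
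\<R(e_i,e_j)e_j,e_i\>&=m_i\,e_j(\vartheta_j)+m_j\,e_i(\vartheta_i)+\cdots.
\end{align*}
The dots stand for polynomials in the $z$'s, the $(z-1)^{-1}$'s, the frame
components of $W$ and $\nabla W$, and the components of $\vartheta$, of degree at
most two in the latter. The first equations give $e_j(\vartheta_l)$ for $j\neq l$.
The second ones form a linear system for the three functions $e_i(\vartheta_i)$,
whose determinant is $\pm2m_1m_2m_3$.
\end{proof}

For real hypersurfaces, the next statement follows from the classification of
those with constant Moebius curvature in \cite{LMW2}. We need it for complex
formal power series, so we give a direct proof. Metrics are now complex bilinear.

\begin{lemma}\label{flat}
Let $e_i$ be a complex formal orthonormal frame for the Euclidean metric of
$\CC^3$. Let $b_i$ be formal power series with $\sum b_i=0$ and $\sum b_i^2=2/3$,
whose constant terms are real, distinct and nonzero. If \eqref{conn0} holds with
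$W=0$, then the $b_i$ are constant.
\end{lemma}

\begin{proof}
Write $b_i=\frac23\cos\theta_i$, and suppose that the series $\theta$ is not
constant. By \eqref{conn0} there are formal coordinates in which the metric is
$\sum h_i^2du_i^2$, with $h_i=\Pi_i^{-1/2}$. Set
$$
\ell_i=\frac{d\log h_i}{d\theta}=\frac{2\sin2\theta_i}{1+2\cos2\theta_i}.
$$
These meromorphic functions are finite and nonzero at the constant term of
$\theta$. At $\theta_i=\pi/2$ the function $\ell_i$ has a simple zero, and the
other two take the values $\sqrt3/2$ and $-\sqrt3/2$. Flatness implies Lam\'e's
equations
$$
\partial_j\partial_lh_i=(\partial_l\log h_j)\,\partial_jh_i
+(\partial_j\log h_l)\,\partial_lh_i .
$$
These are the equations of Lemma \ref{web} with
$n_i=\ell_i'/\ell_i+\ell_i-\ell_j-\ell_l$. So we may assume that
$\partial_3\theta=0$.

The metric is then a warped product. Hence $h_1^2du_1^2+h_2^2du_2^2$ is flat, and
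the non-constant function $w=h_3$ has a parallel gradient $w_1e_1+w_2e_2$. Put
$\mu_a=\ell_a/\ell_3$ for $a=1,2$. The connection form
$\varpi=\<\nabla e_1,e_2\>$ satisfies
$$
w\varpi=-\mu_1w_2\,e_1^\flat+\mu_2w_1\,e_2^\flat,\qquad dw_1=w_2\varpi,\qquad
dw_2=-w_1\varpi .
$$
The equation $d\varpi=0$ therefore becomes
\begin{equation}\label{N}
N_1w_2^2+N_2w_1^2=0,\quad\mbox{where}\quad
N_a=\mu_a'/\ell_3-\mu_a+\mu_a^2-\mu_1\mu_2 .
\end{equation}
At $\theta_1=\pi/2$ the function $\mu_1$ has a simple zero and $\mu_2=-1$. Thus
$N_1$ and $\mu_2N_1-\mu_1N_2$ do not vanish there. Likewise, $N_2$ does not vanish
at $\theta_2=\pi/2$. At $\theta_3=\pi/2$ the difference $\mu_1-\mu_2$ has a simple
pole, so $N_1-N_2$ has a pole of order three. Hence none of these four meromorphic
functions is identically zero.

It follows from \eqref{N} that $w_1$ and $w_2$ are both nonzero series, and that
$w_1^2/w_2^2=-N_1/N_2$ is a function of $\theta$. Consequently,
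$$
0=w\,w_2^2\,dw\wedge d(w_1/w_2)
=(w_1^2+w_2^2)(\mu_2w_1^2+\mu_1w_2^2)\,e_1^\flat\wedge e_2^\flat .
$$
By \eqref{N}, this gives $(N_1-N_2)(\mu_2N_1-\mu_1N_2)=0$, a contradiction.
\end{proof}

We also need two algebraic facts. Let $\mathcal S$ be the space of traceless
symmetric complex $3\times3$ matrices. It is the five-dimensional irreducible
representation of $SO(3,\CC)$.

\begin{lemma}\label{alg}
Let $W_0\in\mathcal S$ be real and nonzero.
\begin{itemize}
\item[(a)] The nilpotent $E\in\mathcal S$ with $\tr(W_0E)=0$ form a subvariety of
$\mathbb P(\mathcal S)$ of dimension at most one.
\item[(b)] If $E\in\mathcal S$ has distinct eigenvalues and $0\neq v\in\CC^3$,
then $\tr(W_0QEQ^{-1})\neq0$ for some $Q=\exp(v\wedge X)$ with $X\in\CC^3$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The nilpotent elements of $\mathcal S$ are the matrices
$v\otimes u+u\otimes v$ with $\<v,v\>=\<v,u\>=0$. They form an irreducible surface
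in $\mathbb P(\mathcal S)$, the image of a $\mathbb P^1$-bundle over the conic of
null directions. Being invariant under $SO(3,\CC)$, this surface is not contained
in a hyperplane.

(b) Assume that the trace vanishes for all such $Q$. Suppose first that
$\<v,v\>\neq0$, and let $R_u$ be the reflection along a non-null vector $u$. For
generic $u$, the rotation $R_uR_v$ is of the form $\exp(v\wedge X)$. Hence
$\tr(W_0R_uE_1R_u)=0$, where $E_1=R_vER_v$. Multiplying by $\<u,u\>^2$ and letting
$u$ tend to a null vector, we see that $\<W_0u,u\>\<E_1u,u\>$ vanishes on the null
cone. This is impossible, for the cone is irreducible and no nonzero traceless
quadratic form vanishes on it.

Now let $\<v,v\>=0$. The endomorphisms $v\wedge X$ form the Lie algebra of the
stabilizer of the line $\CC v$, which is a Borel subgroup. So $W_0$ is orthogonal
to the span $U$ of the orbit of $E$ under that subgroup. The invariant subspaces
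of $\mathcal S$ form a single flag. Its member of dimension one is
$\CC\,v\otimes v$, and its member of dimension three consists of the matrices that
have $v$ as an eigenvector. A symmetric matrix with distinct eigenvalues has no
null eigenvector, so $\dim U\geq4$. Thus $W_0\in U^\perp\subset\CC\,v\otimes v$ is
nilpotent, which is impossible for a nonzero real symmetric matrix.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}

Let $f_\tau$, $\tau\in\Lambda\subset\R^k$, be a Moebius bending. We are free to
replace $M^3$ and $\Lambda$ by small balls. If $g$ is not conformally flat, we may
thus assume that $W$ vanishes nowhere. We may also assume that each of $\det S$
and the discriminant of $S$ vanishes either identically or nowhere on
$\Lambda\times M^3$. Fix coordinates centered at a point $x_0$, with
$g_{ab}(0)=\delta_{ab}$, and set $W_0=W(x_0)$. We will use repeatedly that an
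injective smooth map defined on $\Lambda$ has rank $k$ somewhere.
\vspace{1ex}

\noindent\emph{Step 1: the degenerate cases.} Suppose that $S$ has a double
eigenvalue. Then, up to sign, we can take $B=T\otimes T$ with $T$ of unit length.
Eq.\ \eqref{C1} gives $\nabla T=\alpha(I-T\otimes T)$ and $\omega=-\alpha T^\flat$
for some function $\alpha$. By \eqref{G} we have $\psi=P$, and then $W=0$ by
\eqref{C2}. For $X,Y\perp T$,
$$
R(X,Y)T=X(\alpha)Y-Y(\alpha)X,\qquad R(T,X)T=(T(\alpha)+\alpha^2)X .
$$
So $(T,\alpha)$ is determined by its value at $x_0$, and $k\leq3$.

If $\det S=0$, then the $b_i$ are distinct constants, and by \eqref{conn0} the
principal frame is determined by its value at $x_0$. Hence $k\leq3$. If
$W_0\neq0$, the irreducibility of $\mathcal S$ shows that \eqref{orth} confines
that value to a proper analytic subset of $SO(3)$, and so $k\leq2$.

From now on, the $b_i$ are distinct and nonzero.
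\vspace{1ex}

\noindent\emph{Step 2: limits of formal solutions.} By \eqref{conn} and Lemma
\ref{system}, the values of $e_i$, $b_i$ and $\vartheta_i$ at $x_0$ determine $S$.
Hence they define an injective map on $\Lambda$, and we may assume that this map
has rank $k$ at $\tau=0$. Replace all functions by their Taylor series at
$(\tau,x)=(0,0)$. We regard these as elements of $\K[[x]]$, where $\K$ is the field
of fractions of $\CC[[\tau]]$, and write $u(0)\in\K$ for the constant term of
$u\in\K[[x]]$. The rank condition implies that
\begin{equation}\label{trdeg}
\mbox{tr.deg}_\CC\ \CC\big(e_i^a(0),b_i(0),\vartheta_i(0)\big)\geq k .
\end{equation}

Recall that any $\CC$-algebra homomorphism from a subalgebra of $\K$ to $\CC$
extends to a homomorphism $\chi\colon\OO\to\CC$, where $\OO$ is a valuation ring of
$\K$ and $\ker\chi$ is its maximal ideal (see 5.19 and 5.21 in \cite{AM}). Suppose
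that such a ring and a nonzero $\lambda\in\K$ satisfy
\begin{equation}\label{integral}
e_i^a(0),\ z_i(0),\ m_i(0)^{-1},\ (z_i(0)-1)^{-1},\ b_i(0)/\lambda\ \in\OO .
\end{equation}
If all $\vartheta_i(0)$ belong to $\OO$, put $\epsilon=1$. Otherwise put
$\epsilon=1/\vartheta_j(0)$, where $\vartheta_j(0)$ has the least valuation; then
$\chi(\epsilon)=0$. We claim that all coefficients of the series
\begin{equation}\label{rescaled}
e_i^a(\epsilon x),\quad z_i(\epsilon x),\quad\epsilon\,\vartheta_i(\epsilon x),
\quad b_i(\epsilon x)/\lambda
\end{equation}
belong to $\OO$. This is true for the constant terms. By the bounds on the degrees
in Lemma \ref{system} and the first formula in \eqref{conn}, the partial
derivatives of these series are polynomials, with coefficients in $\OO[[x]]$, in
the series themselves and in $m_i(\epsilon x)^{-1}$ and
$(z_i(\epsilon x)-1)^{-1}$. The claim follows by induction on the degree in $x$.

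Applying $\chi$ to \eqref{rescaled} we obtain complex formal series $\bar e_i^a$,
$\bar z_i$, $\bar\vartheta_i$ and $\bar b_i$. There are two possibilities:
\begin{itemize}
\item[(A)] $\epsilon=1$. Then $\bar e_i$ is orthonormal for the Taylor series of
$g$, and the barred series satisfy \eqref{conn}.
\item[(B)] $\chi(\epsilon)=0$. Then $\bar e_i$ is orthonormal for the Euclidean
metric, the barred series satisfy \eqref{conn} with $W=0$, and
$\bar\vartheta(0)\neq0$. Moreover, \eqref{orth} gives
\begin{equation}\label{orthlim}
\sum_i\bar b_i\<W_0\bar e_i,\bar e_i\>=0 .
\end{equation}
\end{itemize}

\noindent\emph{Step 3: the bound $k\leq4$.} Let $\mathcal A\subset\CC[[\tau]]$ be
the algebra generated by the elements in \eqref{integral} for $\lambda=1$. Suppose
that some $\vartheta_j(0)$ is transcendental over $\mathcal A$. Then evaluation at
$\tau=0$ extends to $\mathcal A[1/\vartheta_j(0)]$ by sending $1/\vartheta_j(0)$ to
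zero. Extending it further to a valuation ring, we are in case (B). The constant
terms of the $\bar b_i$ are the eigenvalues of $S$ at $(\tau,x)=(0,0)$, and the
$\bar b_i$ are not constant because $\bar\vartheta(0)\neq0$. This contradicts Lemma
\ref{flat}.

Thus the $\vartheta_i(0)$ are algebraic over $\mathcal A$, which in turn is
algebraic over the field generated by the entries of the matrix $S(0)$. Let
$Z\subset\mathcal S$ be the irreducible variety defined by the complex polynomials
that vanish at $S(0)$. By \eqref{trdeg},
$$
k\leq\dim Z .
$$
Since $Z$ is contained in the quadric $\tr E^2=2/3$, we conclude that $k\leq4$.
\vspace{1ex}

\noindent\emph{Step 4: the bound $k\leq2$ for $W_0\neq0$.} We may assume that
$\dim Z>0$. The points at infinity of $Z$ form a subvariety
$Z_\infty\subset\mathbb P(\mathcal S)$ of dimension $\dim Z-1$. Each
$[E]\in Z_\infty$ satisfies $\tr E^2=0$ and, by \eqref{orth}, also $\tr(W_0E)=0$.
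In view of Lemma \ref{alg}(a), it suffices to show that $\det E=0$, for then $E$ is
nilpotent.

Suppose that $\det E\neq0$. The eigenvalues $\beta_i$ of $E$ are then the three
cube roots of $\det E$. Choose a linear form on $\mathcal S$ that equals $1$ at
$E$, and let $\lambda\in\K$ be its value at $S(0)$. The algebra generated by
$1/\lambda$ and the entries of $S(0)/\lambda$ is the coordinate ring of an affine
neighborhood of $[E]$ in the projective closure of $Z$. Extend evaluation at $[E]$
to $\chi\colon\OO\to\CC$, so that
$$
\chi(1/\lambda)=0\quad\mbox{and}\quad\chi(S(0)/\lambda)=E .
$$
Since $\OO$ is integrally closed, it contains the eigenvalues $b_i(0)/\lambda$ of
$S(0)/\lambda$, and we may label the $\beta_i$ so that
$\chi(b_i(0)/\lambda)=\beta_i$. Thus these eigenvalues and their differences are
units of $\OO$. By Lagrange interpolation, the projections $e_i(0)\otimes e_i(0)$
have entries in $\OO$, and hence $e_i^a(0)\in\OO$. Also
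$z_i(0)=1/(3b_i(0)^2-1/3)$ belongs to $\ker\chi$. Therefore \eqref{integral} holds.

From $\bar z_i(0)=0$ and \eqref{conn} we get $\bar z_i=0$. In both cases (A) and
(B), the remaining equations in \eqref{conn} reduce to
\begin{equation}\label{limit}
\bar b_i=\beta_i\rho,\qquad d\rho=\rho\,\bar\vartheta,\qquad
\nabla_X\bar e_i=(\bar\vartheta^\sharp\wedge X)\,\bar e_i,
\end{equation}
for a series $\rho$ with $\rho(0)=1$. This means that the frame $\bar e_i/\rho$ is
parallel for $\rho^2$ times the metric, which is therefore flat. In case (A) it
follows that $W_0=0$, contrary to our assumption.

In case (B), both the Euclidean metric and its multiple by $\rho^2$ are flat. The
transformation law of the Schouten tensor then gives
$$
\nabla_X\bar\vartheta^\sharp=\bar\vartheta(X)\bar\vartheta^\sharp
-\tfrac12\<\bar\vartheta,\bar\vartheta\>X .
$$
Let $v=\bar\vartheta^\sharp(0)\neq0$ and fix $X\in\CC^3$. Along the line $x=tX$,
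the derivative of $\bar\vartheta^\sharp\wedge X$ is
$\bar\vartheta(X)\,\bar\vartheta^\sharp\wedge X$, whence
$\bar\vartheta^\sharp\wedge X=\rho\,v\wedge X$. By \eqref{limit},
$$
\bar e_i(tX)=\exp\big(\sigma(t)\,v\wedge X\big)\,\bar e_i(0),
$$
where $\sigma(t)=t+\cdots$ is the primitive of $\rho(tX)$. Since
$E=\sum\beta_i\,\bar e_i(0)\otimes\bar e_i(0)$, Eq.\ \eqref{orthlim} says that the
entire function
$$
\sigma\mapsto\tr\big(W_0\exp(\sigma\,v\wedge X)\,E\exp(-\sigma\,v\wedge X)\big)
$$
has vanishing Taylor series. As $X$ is arbitrary, this contradicts Lemma
\ref{alg}(b). Hence $\det E=0$, and $k\leq2$.
\vspace{1ex}

\noindent\emph{Step 5: sharpness.} The second bound is attained by Theorem
\ref{thm:ex}(a). For the first one, let $g$ be the flat metric of $\R^3$ and let
$S$ be any constant traceless symmetric matrix with $\|S\|^2=2/3$. The triple
$(S,S^2-\frac16I,0)$ solves \eqref{G}, \eqref{C1} and \eqref{C2}, so it defines a
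hypersurface with Moebius metric $g$. When $S$ has distinct eigenvalues, these are
the cones over homogeneous tori that appear in \cite{LMW2}. Letting $S$ vary in a
small open subset of the four-dimensional sphere of such matrices, we obtain a
four-parameter Moebius bending.\qed

\end{document}
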